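# Representation-Invariant Isomorphic Hamiltonian and Boltzmann-Conserving Ring-Polymer Dynamics for Non-adiabatic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a path-integral isomorphic Hamiltonian, for any number of electronic states, that is Hermitian and independent of the diabatic basis. It reproduces the exact quantum Boltzmann weight, and it coincides with the Hamiltonian of Tao, Shushkov, and Miller for two-level systems with constant coupling. Unlike that Hamiltonian, it gives every level of the imaginary-time electronic propagator correctly through second order in the bead fluctuations. We combine it with deterministic surface hopping and derive an estimator for Kubo-transformed correlation functions. The resulting method conserves the quantum Boltzmann distribution along each trajectory, is exact at zero time for all matrix-valued functions of the nuclear positions, gives exact Rabi oscillations, and reduces to state-resolved ring-polymer molecular dynamics at zero coupling. All results are analytical.

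## I. INTRODUCTION

Electron transfer, proton-coupled electron transfer, and many photochemical reactions involve electronic transitions together with nuclear tunneling and zero-point motion. On a single surface, ring-polymer molecular dynamics (RPMD) [1] describes these nuclear effects with classical trajectories that conserve the quantum Boltzmann distribution.

This property has been hard to retain for several surfaces. Non-adiabatic RPMD [2] reproduces the Rabi oscillations of an isolated electronic system but does not conserve the distribution. Mapping-variable RPMD [3] does the reverse. The ellipsoid mapping [4] achieves both, but for two levels, classical nuclei, and mean-field forces. Cook, Rampton, and Hele [5] recently achieved both for a two-level system without nuclei, and they identify the coupled problem as open.

Tao, Shushkov, and Miller (TSM) [6] separated nuclear quantization from the choice of dynamics. They introduced a matrix-valued isomorphic Hamiltonian whose classical-nuclear statistics are the exact quantum statistics, and later applied it to state-resolved rates [7]. They left three issues open. The Hamiltonian depends on the diabatic basis. Its coupling is defined by a square root whose argument might be negative. And conservation of the distribution was obtained only for an idealized mixed quantum-classical method.

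The current work addresses all three issues. We first construct an invariant Hamiltonian that retains the limits of the TSM construction. We then propagate it with the multi-state mapping approach to surface hopping (MASH) [8,9], whose detailed balance for classical nuclei is known [9,10]. Bare MASH observables on an isomorphic Hamiltonian do not give exact quantum electronic averages, so we derive an estimator that does. The new ingredients are the Hamiltonian, Eqs. (4)–(7), and the estimator, Eqs. (13)–(15). To our knowledge, no earlier trajectory method has properties D1–D4 below for quantized nuclei and any number of states.

## II. THEORY

### A. Path-integral discretization

Consider $\hat H=\hat p^2/2m+V(\hat x)$ in mass-scaled coordinates of any dimension. Here $V$ is a smooth Hermitian $f\times f$ matrix with $f\ge2$. Its lowest eigenvalue $V_{\min}$ is bounded below and satisfies $\int e^{-\beta V_{\min}}dx<\infty$.

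For $n$ beads, write $\beta_n=\beta/n$, $m_n=m/n$, and $V_\alpha=V(x_\alpha)$. An overbar denotes a bead average, and $\delta V_\alpha=V_\alpha-\bar V$. The partition function is

$$Q_n\propto\int d\mathbf x\,d\mathbf p\;e^{-\beta H_0}\mu(\mathbf x),\qquad H_0=\sum_\alpha\left[\frac{p_\alpha^2}{2m_n}+\frac{m_n|x_\alpha-x_{\alpha+1}|^2}{2\beta_n^2\hbar^2}\right],\tag{1}$$

$$\mu=\operatorname{Re}\operatorname{tr}M,\qquad M=\prod_{\alpha=1}^n e^{-\beta_nV_\alpha}.\tag{2}$$

The imaginary part of $\operatorname{tr}M$ is odd under reversal of the bead order and integrates to zero. For static quantities, "exact" will mean equal to the $n$-bead value, which tends to the quantum value as $n\to\infty$.

For real $V$ with diagonal elements $V_i$ and couplings $K_{ij}$, the TSM potential has diagonal elements $\bar V_i$ and couplings

$$(K^{\rm TSM}_{ij})^2=\beta^{-2}\operatorname{acosh}^2\!\left[\tfrac12e^{\beta(\bar V_i+\bar V_j)/2}\mu_{ij}\right]-\tfrac14(\bar V_i-\bar V_j)^2.\tag{3}$$

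Here $\mu_{ij}$ is Eq. (2) for the $(i,j)$ block, and the sign is that of $K_{ij}$ at the centroid. A scalar many-body term then enforces $\operatorname{tr}e^{-\beta V^{\rm TSM}}=\mu$.

The trace condition fixes only one combination of the levels. A basis-independent standard for the individual levels is given by the *quasi-energies* $\varepsilon_k=-\beta^{-1}\ln|\lambda_k|$, where $\lambda_k$ are the eigenvalues of $M$. At zero coupling these are the RPMD diabats.

### B. Special case of a two-level system

Write $V_\alpha=v_\alpha+\mathbf h_\alpha\cdot\boldsymbol\sigma$ in terms of Pauli matrices, and set $\tilde\mu=e^{\beta\bar v}\mu$. Define

$$\gamma=\beta^{-1}\operatorname{acosh}\max\{\tilde\mu/2,\ \cosh\beta|\bar{\mathbf h}|\},\qquad \Lambda=\gamma^2-|\bar{\mathbf h}|^2\ge0,\tag{4}$$

$$\boldsymbol\kappa=\overline{|\delta\mathbf h|^2\,\bar{\mathbf h}-(\delta\mathbf h\cdot\bar{\mathbf h})\,\delta\mathbf h},\qquad D=\bar{\mathbf h}\cdot\boldsymbol\kappa=\overline{|\delta\mathbf h\times\bar{\mathbf h}|^2}.\tag{5}$$

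We correct $\bar V$ by

$$\Xi=\frac{\Lambda\;\boldsymbol\kappa\cdot\boldsymbol\sigma}{D+\sqrt{D^2+\Lambda|\boldsymbol\kappa|^2}}\quad(D>0),\qquad \Xi=0\quad(D=0).\tag{6}$$

For $D>0$, the coefficient of $\boldsymbol\kappa\cdot\boldsymbol\sigma$ is the non-negative root $t$ of $|\bar{\mathbf h}+t\boldsymbol\kappa|=\gamma$. Hence $\bar V+\Xi$ has eigenvalues $\bar v\pm\gamma$.

Equation (3) uses a chosen basis to decide which part of $\bar V$ to enlarge. In Eq. (6) the ring polymer makes that choice, since $4\boldsymbol\kappa\cdot\boldsymbol\sigma=\overline{[\delta V,[\delta V,\bar V]]}$. The correction is generated by the part of $\bar V$ that fails to commute with the bead fluctuations.

### C. General case of a multi-level system

Let $|k\rangle$ and $v_k$ be the eigenvectors and eigenvalues of $\bar V$. For each pair $k<l$, project every $V_\alpha$ onto the plane spanned by $|k\rangle$ and $|l\rangle$. Let $\Xi_{kl}$ be Eq. (6) for this two-level problem, extended by zero outside the plane. Define

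$$V^{\rm iso}=W+V_{\rm mb},\qquad W=\bar V+\sum_{k<l}\Xi_{kl},\qquad V_{\rm mb}=-\frac1\beta\ln\frac{|\mu|}{\operatorname{tr}e^{-\beta W}}.\tag{7}$$

If $\bar V$ is degenerate, $W$ is averaged uniformly over its orthonormal eigenbases. The isomorphic Hamiltonian is $H_0+V^{\rm iso}$, and we write $s=\operatorname{sgn}\mu$.

The following properties are proved in Appendices A and B.

**P1. Exact statistics.** Wherever $\mu\ne0$, $V^{\rm iso}$ is Hermitian and $s\operatorname{tr}e^{-\beta V^{\rm iso}}=\mu$. It is real if $V$ is real. If $V$ has real, non-positive off-diagonal elements in some basis, then $s\equiv1$.

**P2. Invariance.** Under a constant unitary change $V\to UVU^\dagger$, we have $V^{\rm iso}\to UV^{\rm iso}U^\dagger$. Cyclic shifts and reversal of the beads leave it unchanged.

**P3. Limits.** If the $V_\alpha$ commute, then $V^{\rm iso}=\bar V$. This covers one bead, a collapsed ring polymer, and zero coupling.

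**P4. Recovery of the TSM potential.**

- For a real two-level system whose coupling does not change sign, $V_{\rm mb}=0$, and $V^{\rm iso}$ has the same eigenvalues as $V^{\rm TSM}$. If the coupling is constant, the two matrices are identical.
- For a direct sum of such pairs and of single levels, with $\bar V$ non-degenerate, $V^{\rm iso}$ is the direct sum of the separate results.
- For any $f$, with constant real couplings $\eta K_{ij}$ and distinct $\bar V_i$, we have $V^{\rm iso}=V^{\rm TSM}+O(\eta^2)$.

**P5. Accuracy of every level.** Fix a non-degenerate $\bar V$, with couplings of any strength, and let $\delta=\max_\alpha\|\delta V_\alpha\|\to0$. The eigenvalues $E_k$ of $V^{\rm iso}$ obey

$$E_k=\varepsilon_k+O(\delta^3),\qquad V_{\rm mb}=O(\delta^3),\tag{8}$$

where

$$\varepsilon_k=v_k+\sum_{l\ne k}\sum_{j\neq0}\frac{(v_k-v_l)\,|V^{(j)}_{kl}|^2}{(v_k-v_l)^2+\omega_j^2}+O(\delta^3).\tag{9}$$

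Here $\omega_j=2\pi j/\beta$, and $V_{kl}^{(j)}$ are the Fourier coefficients of $\langle k|V_\alpha|l\rangle$, viewed as a step function on $[0,\beta]$.

**P6. Regularity and cost.** $V^{\rm iso}$ is locally Lipschitz wherever $\bar V$ is non-degenerate and $\mu\neq0$. There it can be evaluated in $O(nf^3)$ operations.

When the gaps are large compared with the relevant $\omega_j$, Eq. (9) becomes the second-order expansion of the bead-averaged adiabatic energy. P5 therefore controls the excited surfaces as well as the ground surface. Section IV shows that the TSM potential violates Eq. (8), and that the sign $s$ cannot be omitted in general.

## III. APPLICATIONS

### A. Surface-hopping dynamics

A trajectory is specified by $z=(\mathbf x,\mathbf p,\psi)$, where $\psi$ is one normalized electronic vector for the whole ring polymer. In this section, $c_j$ are the components of $\psi$ in the eigenbasis of $V^{\rm iso}(\mathbf x)$.

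Following Runeson and Manolopoulos [9], the active state $a$ is the one with the largest $|c_j|$. With $\mathcal H=H_0+E_a$, the equations of motion are

$$\dot{\mathbf x}=\mathbf p/m_n,\qquad\dot{\mathbf p}=-\nabla_{\mathbf x}\mathcal H,\qquad i\hbar\dot\psi=V^{\rm iso}(\mathbf x)\psi.\tag{10}$$

When $|c_b|$ reaches $|c_a|$, let $p_\perp$ be the momentum along $\nabla_{\mathbf x}(|c_a|^2-|c_b|^2)$, taken at fixed $\psi$. If $p_\perp^2>2m_n(E_b-E_a)$, the trajectory hops and $p_\perp$ is rescaled to conserve $\mathcal H$. Otherwise $p_\perp$ is reversed.

As in any deterministic surface-hopping theory, we assume that these rules define a trajectory for almost every initial condition. Precisely, we assume that the surfaces and eigenvectors are piecewise smooth along almost every trajectory, and that the surfaces where the energy or force jumps are met transversally and finitely often in finite time. We do not prove this in general. It holds automatically in the limits D3 and D4, where no hops occur.

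Let $\mathbb E$ denote the average with density $\propto e^{-\beta\mathcal H}$ relative to $d\mathbf x\,d\mathbf p$ and the uniform measure on $\psi$. Write $\langle F\rangle=\mathbb E[sF]/\mathbb E[s]$.

### B. Correlation functions

Let $A(x)$ and $B(x)$ be bounded Hermitian matrix-valued functions. Unbounded ones are allowed whenever the averages converge. The target is

$$\tilde c_{AB}(t)=\frac1{\beta Q}\int_0^\beta d\lambda\,\operatorname{Tr}\!\left[e^{-(\beta-\lambda)\hat H}\hat Ae^{-\lambda\hat H}\hat B(t)\right].\tag{11}$$

The estimator compares two electronic density matrices. The first is $\rho=e^{-\beta V^{\rm iso}}/|\mu|$, with eigenvalues $\rho_j$. The second is the exact path-integral estimator $R_\alpha=G_\alpha/\mu$. The Hermitian matrices $G_\alpha$ are defined by the response of $\mu$ to $V_\alpha\to V_\alpha-\zeta B_\alpha/\beta$, for arbitrary Hermitian $B_\alpha$:

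$$\partial_\zeta\mu\big|_{\zeta=0}=\frac1n\sum_\alpha\operatorname{tr}(B_\alpha G_\alpha).\tag{12}$$

Taking a single $B_\alpha$ proportional to the identity shows that $\operatorname{tr}G_\alpha=\mu$. Let $G'_\alpha$ be the derivative of $G_\alpha$ at $\xi=0$ under $V\to V-\xi A/\beta$. All these matrices follow from partial products in Eq. (2), at cost $O(nf^3)$.

With $B_\alpha=B(x_\alpha)$, define

$$d_B=\frac1n\sum_\alpha\operatorname{tr}[B_\alpha(R_\alpha-\rho)],\qquad \tilde a=\operatorname{tr}(\bar A\rho)+\langle d_A\rangle,\qquad N_\alpha=\frac{G'_\alpha}{\mu}-\tilde a\,(R_\alpha-\rho).\tag{13}$$

Set $\chi=(f-1)/(H_f-1)$, where $H_f=\sum_{j=1}^f1/j$, and define

$$\Phi=\chi\,\psi\psi^\dagger+\frac{1-\chi}{f}I,\qquad \mathcal A_\alpha=\frac1{\rho_a}\Big[(N_\alpha)_{aa}+\frac{f+1}{\chi}\sum_{j\ne k}c_j^*(N_\alpha)_{jk}c_k\Big].\tag{14}$$

The matrix $\Phi$ is the observable of Ref. [9]. Our correlation function is

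$$C_{AB}(t)=\Big\langle\frac1n\sum_\alpha\mathcal A_\alpha(0)\,\operatorname{tr}[B_\alpha\Phi](t)+\tilde a(0)\,d_B(t)\Big\rangle.\tag{15}$$

The factor $1/\rho_a$ cancels against the Boltzmann weight if $\psi$ is sampled uniformly. Appendix C shows that Eq. (15) converges absolutely for bounded operators, even if $\mu$ changes sign. It also proves the following properties.

**D1. Conservation.** Each trajectory conserves its weight $s\,e^{-\beta\mathcal H}$, and the flow preserves phase-space volume. The ring-polymer marginal is the exact distribution $e^{-\beta H_0}\mu$ at all times. For real $V$, the flow is time-reversible.

**D2. Exact statics.** For all $A$ and $B$, $C_{AB}(0)$ is exact. At every time, $C_{IB}(t)$ and $C_{AI}(t)$ equal the exact thermal averages of $B$ and $A$. This includes electronic populations and coherences.

**D3. Exact Rabi oscillations.** If $V(x)=V_{\rm e}+v(x)I$ and $A,B$ are constant matrices, then $C_{AB}(t)=\tilde c_{AB}(t)$ for all $t$, $f$, $n$, and $\beta$.

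**D4. State-resolved RPMD.** If $V$, $A$, and $B$ are diagonal, then $C_{AB}(t)$ is the thermally weighted sum of the RPMD correlation functions on the separate diabats.

**D5. Short-time nuclear motion.** If $A=B=g(x)I$, with $g$ smooth and $\nabla g$ bounded, then $C_{AA}(t)$ is exact through order $t^2$.

Property D4 distinguishes the method from mean-field dynamics, in which the nuclei can move between the wells of different diabats even at zero coupling. The symmetrized function $\frac12[C_{AB}(t)+C_{BA}(-t)]$ retains D2–D5 and also has the exact exchange symmetry of Eq. (11).

## IV. RESULTS

### A. Three-level system: Donor-bridge-acceptor model

Take

$$V(x)=\begin{pmatrix}0&K&0\\K&w(x)&K\\0&K&0\end{pmatrix},\qquad K>0,$$

at a ring-polymer configuration with $\bar w=0$. A common confining potential only shifts all levels.

The antisymmetric combination of donor and acceptor is decoupled. The symmetric combination couples to the bridge with strength $\sqrt2K$. Let $\gamma(K)$ denote Eq. (4) for a single pair with coupling $K$. The quasi-energies are then $0$ and $\pm\gamma(\sqrt2K)$. By P2 and P4, Eq. (7) gives exactly these levels for fluctuations of any size.

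The TSM prescription gives the same levels in the symmetry-adapted basis. In the site basis, however, its two-body levels are $0$ and $\pm\sqrt2\,\gamma(K)$. Equation (9) yields

$$\gamma(\sqrt2K)=\sqrt2K\Big[1+\frac12\sum_{j\neq0}\frac{|w^{(j)}|^2}{8K^2+\omega_j^2}\Big]+O(\delta^3),$$

$$\sqrt2\,\gamma(K)=\sqrt2K\Big[1+\frac12\sum_{j\neq0}\frac{|w^{(j)}|^2}{4K^2+\omega_j^2}\Big]+O(\delta^3).$$

The TSM result is thus basis dependent at the leading order of the quantum correction. It overestimates that correction to the gap by a factor that approaches two at strong coupling. Its many-body term is of order $\delta^2$ and shifts the decoupled state, which should not move. The present construction has neither error.

### B. Two-level system: Conical intersection

Take $V=g(x_1\sigma_z+x_2\sigma_x)$, again up to a scalar confining potential. Place the beads uniformly on a circle of radius $r$ about the origin, and set $b=gr$.

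As $n\to\infty$, the propagator solves $\dot y=-b(\sigma_z\cos\theta+\sigma_x\sin\theta)y$, with $\theta=2\pi\tau/\beta$. Substituting $y=e^{-i\theta\sigma_y/2}y'$ gives the constant generator $-b\sigma_z+i\pi\sigma_y/\beta$, whose square is $b^2-\pi^2/\beta^2$. The rotation equals $-I$ at $\tau=\beta$, so

$$\mu=-2\cosh\sqrt{\beta^2b^2-\pi^2}.\tag{16}$$

Two conclusions follow. By continuity, both hold on open sets of configurations for all large $n$.

First, for $0<\beta b<\pi$ we have $|\mu|<2$ and $\bar V=0$, so Eq. (3) is negative. The TSM coupling is therefore imaginary on arbitrarily small loops around the intersection, at every temperature. Equation (7) remains real there.

Second, $\mu<0$ for $\beta b>\sqrt3\pi/2$. The positivity claimed in Appendix C of Ref. [6], on the basis of a cumulant series that need not converge, does not hold in general. At these configurations no Hermitian matrix has $\operatorname{tr}e^{-\beta V^{\rm iso}}=\mu$, so the sign in P1 is necessary. Negative weights and their geometric-phase origin are known from multi-state path-integral sampling [11,12].

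## V. SUMMARY

Equation (7) provides the representation-invariant isomorphic Hamiltonian called for in Ref. [6]. It never has imaginary couplings for a real potential. It recovers the TSM results for two-level systems with constant coupling, and it corrects their leading quantum error in the levels of multi-level systems. With Eqs. (10) and (15), it gives a trajectory method that combines Boltzmann conservation, exact zero-time correlations, exact Rabi oscillations, and state-resolved forces, for any number of electronic states.

Outside the limits proved here, the real-time dynamics remains approximate, and we have not tested it numerically. By P4, the Hamiltonian agrees with that of TSM at leading order in weak constant coupling. It should therefore not be expected to remove the golden-rule errors identified by Lawrence and Manolopoulos [13]. For systems in which $\mu$ changes sign, the surface $\mu=0$ acts as a barrier to the trajectories, and $\mathbb E[s]$ may be small at low temperature.

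## Appendix A: Two-level estimates

Extend $\mathbf h_\alpha$ to a step function $\mathbf h(\tau)$ on $[0,\beta]$. Then $\tilde\mu$ is the real part of the trace of the propagator of $\dot y=-\mathbf h(\tau)\cdot\boldsymbol\sigma\,y$. This propagator has unit determinant.

**Lemma 1.** *If $V$ is real and its coupling does not change sign, then $\tilde\mu\ge2\cosh\beta|\bar{\mathbf h}|$.*

*Proof.* The argument is a matrix version of the time-averaging bound for periodic parabolic operators [14]. By conjugation with $\sigma_z$ and continuity, we may assume that $L(\tau)=-\mathbf h(\tau)\cdot\boldsymbol\sigma$ has $L_{12}>0$. The propagator then has positive entries. Let $e^{\beta\gamma_0}$ be its Perron eigenvalue, so that $\tilde\mu=2\cosh\beta\gamma_0$, and let $y(\tau)>0$ be the corresponding solution.

Let $\phi$ be the non-negative unit eigenvector of $\bar L$ with eigenvalue $|\bar{\mathbf h}|$. Then

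$$\beta\gamma_0=\int_0^\beta\sum_i\phi_i^2\frac{\dot y_i}{y_i}\,d\tau=\int_0^\beta\Big[\sum_i\phi_i^2L_{ii}+L_{12}\Big(\phi_1^2\frac{y_2}{y_1}+\phi_2^2\frac{y_1}{y_2}\Big)\Big]d\tau.$$

The term in parentheses is at least $2\phi_1\phi_2$. The integral is therefore at least $\beta\,\phi^{\mathsf T}\bar L\phi=\beta|\bar{\mathbf h}|$. ∎

In particular, Eq. (3) obeys $(K^{\rm TSM})^2\ge\bar K^2$ for such couplings. The TSM coupling can be imaginary only if the physical coupling changes sign.

**Lemma 2.** *Near any configuration with $h=|\bar{\mathbf h}|>0$, $\Xi$ is a Lipschitz function of the $V_\alpha$. As $\delta\to0$ at fixed $h>0$, we have $\Xi=O(\delta^2)$ and*

$$\gamma=h+\sum_{j\ne0}\frac{2h\,|\mathbf u^{(j)}|^2}{4h^2+\omega_j^2}+O(\delta^3),\tag{A1}$$

*where $\mathbf u$ is the part of $\delta\mathbf h$ perpendicular to $\bar{\mathbf h}$.*

*Proof.* Choose axes with $\bar{\mathbf h}=h\mathbf e_z$. Write $\delta\mathbf h=\mathbf u+w\mathbf e_z$, $r^2=\overline{|\mathbf u|^2}$, and $\hat{\mathbf u}=\mathbf u/r$.

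The function $\tilde\mu$ is analytic. It is even in $\mathbf u$, by conjugation with $\sigma_z$. It equals $2\cosh\beta h$ at $\mathbf u=0$, because $\bar w=0$. Hence $\tilde\mu/2-\cosh\beta h$ is $r^2$ times a smooth function of $(r,\hat{\mathbf u},w,h)$. Equation (4) then gives $\Lambda=r^2q$, with $q\ge0$ locally bounded and Lipschitz in these variables.

Equation (5) gives $D=h^2r^2$ and $\boldsymbol\kappa=hr\,\mathbf k$, where $\mathbf k=r\mathbf e_z-\overline{w\hat{\mathbf u}}$. Thus

$$\Xi=\frac{r\,q\;\mathbf k\cdot\boldsymbol\sigma}{h+\sqrt{h^2+q|\mathbf k|^2}}.$$

This is $r$ times a bounded Lipschitz function of $(r,\hat{\mathbf u},w,h)$, and so is Lipschitz in $(\mathbf u,w,h)$. Since $r$ and $|\mathbf k|$ are $O(\delta)$, it is $O(\delta^2)$.

The second-order term in the Dyson series for $\tilde\mu$ is

$$\int_0^\beta\!\!\int_0^\beta\mathbf u(\tau)\cdot\mathbf u(\tau')\cosh[h(\beta-2|\tau-\tau'|)]\,d\tau\,d\tau'=\beta\sum_{j\ne0}\frac{4h\sinh\beta h}{4h^2+\omega_j^2}|\mathbf u^{(j)}|^2 .$$

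It is non-negative, so the maximum in Eq. (4) affects $\gamma$ only at order $\delta^3$. Dividing by $2\beta\sinh\beta h$ gives Eq. (A1). ∎

## Appendix B: Properties of the isomorphic Hamiltonian

**P1.** The trace identity follows from Eq. (7), and each $\Xi_{kl}$ is Hermitian. The construction commutes with complex conjugation, so it is real for real $V$. If the off-diagonal elements are non-positive, every factor of $M$ has non-negative entries and a positive diagonal. Then $\mu>0$.

**P2.** A change of basis within a plane rotates all the vectors in Eqs. (4)–(6) together and leaves the scalars fixed. A change of basis of the full space carries the eigenvectors of $\bar V$ with it. Bead averages and real parts of traces are invariant under cyclic shifts and reversal.

**P3.** Commuting $V_\alpha$ preserve each eigenspace of $\bar V$. A pair from different eigenspaces has $\mathbf u=0$, and a pair from the same eigenspace has $\bar{\mathbf h}=0$. In both cases $D=0$, so $W=\bar V$. Since $M=e^{-\beta\bar V}$, we also have $V_{\rm mb}=0$.

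**P4.** Consider two levels with a coupling of fixed sign. If $D=0$, then either all $\mathbf h_\alpha$ are parallel to $\bar{\mathbf h}$, or $\bar{\mathbf h}=0$ and the coupling vanishes on every bead. In both cases P3 applies.

If $D>0$, Lemma 1 gives $2\cosh\beta\gamma=\tilde\mu$, so $V_{\rm mb}=0$. The eigenvalues $\bar v\pm\gamma$ are those implied by Eq. (3). For constant $K$, $\delta\mathbf h$ lies along the diabatic $z$ axis, and $\boldsymbol\kappa=\overline{\delta h_z^2}\,K\mathbf e_x$. The correction then enlarges only the coupling and keeps its sign. The result is the TSM matrix.

In a direct sum with non-degenerate $\bar V$, each $|k\rangle$ lies in one block, and pairs from different blocks have $\mathbf u=0$. Thus $W$ is block diagonal. Each block reproduces its own trace, so $V_{\rm mb}=0$.

For weak coupling, the plane of $|k\rangle$ and $|l\rangle$ has an orthonormal basis that differs from the two diabatic vectors by $O(\eta)$. The first-order change can be taken perpendicular to both diabatic vectors. In this basis the projected $V_\alpha$ equal the diabatic $(k,l)$ blocks up to $O(\eta^2)$. Lemma 2 and the constant-coupling result give

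$$\Xi_{kl}=(K_{kl}^{\rm TSM}-\eta K_{kl})\,\sigma_x^{kl}+O(\eta^2),$$

where $\sigma_x^{kl}$ couples the two diabats. Both many-body terms are $O(\eta^2)$, because none of the traces has a term linear in $\eta$.

**P5.** At $\delta=0$ the eigenvalues $e^{-\beta v_k}$ of $M$ are simple. They are therefore analytic in the entries of the $\delta V_\alpha$, which we take in the eigenbasis of $\bar V$.

The eigenvalues are unchanged by conjugation with a diagonal unitary matrix. Through second order, their expansion can thus contain only purely diagonal terms and products of an $(i,l)$ entry with an $(l,i)$ entry. The purely diagonal terms vanish, because diagonal fluctuations of zero mean leave $M=e^{-\beta\bar V}$.

Each remaining term can be computed with all other entries set to zero, which leaves a two-level block. The second-order shift of $\varepsilon_k$ is therefore the sum of its shifts in the two-level problems $(k,l)$.

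In each such problem, the normalized propagator has eigenvalues $\lambda^{\pm1}$, with $\lambda+\lambda^{-1}=\tilde\mu+iO(\delta^2)$. Hence $|\ln|\lambda||=\beta\gamma+O(\delta^3)$, and Eq. (A1) gives Eq. (9).

Since $\Xi_{kl}=O(\delta^2)$, the $k$th eigenvalue of $W$ is $v_k+\sum_{l\neq k}\langle k|\Xi_{kl}|k\rangle+O(\delta^4)$. The same expansion within a single plane gives

$$\langle k|\Xi_{kl}|k\rangle=\operatorname{sgn}(v_k-v_l)\left(\gamma_{kl}-\tfrac12|v_k-v_l|\right)+O(\delta^4).$$

The eigenvalues of $W$ are thus $\varepsilon_k+O(\delta^3)$. Finally, $\arg\lambda_k=O(\delta^2)$ implies $\mu=\sum_ke^{-\beta\varepsilon_k}+O(\delta^4)$. Hence $V_{\rm mb}=O(\delta^3)$, which proves Eq. (8).

**P6.** Non-degenerate eigenvectors of $\bar V$ vary smoothly, and every pair has $h>0$, so Lemma 2 applies. Transforming the beads to this basis and forming $M$ cost $O(nf^3)$. Each pair costs $O(n)$.

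## Appendix C: Properties of the dynamics

**D1.** Between hops, Eq. (10) conserves $\mathcal H$. Its vector field is divergence-free, since it is Hamiltonian in $(\mathbf x,\mathbf p)$ and is a rotation of $\psi$ at fixed $\mathbf x$.

At fixed $\mathbf x$, the Schrödinger term conserves every $|c_j|$. The flux through a hopping surface is therefore proportional to $|p_\perp|\,dp_\perp$. Both rescaling and reflection preserve this measure, the remaining coordinates, and $\mathcal H$. Together they map incoming states one-to-one onto outgoing states. At surfaces where only the force jumps, the normal velocity is continuous. Phase-space volume is thus preserved throughout.

The matrix $W$ is locally bounded, because $\gamma\le\max_\alpha|\mathbf h_\alpha|$ for each pair. Since $V_{\rm mb}\to+\infty$ as $\mu\to0$, energy conservation prevents $s$ from changing.

The $f$ regions of $\psi$ with different active states have equal volume. Integrating $s\,e^{-\beta\mathcal H}$ over $\psi$ therefore gives $e^{-\beta H_0}\mu/f$. For real $V$, the map $(\mathbf x,\mathbf p,\psi)\to(\mathbf x,-\mathbf p,\psi^*)$ reverses the flow.

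**Conditional averages.** Given $\mathbf x$, state $a$ is active with probability $\rho_a$, and $\psi$ is uniform in its region. The phases of the $c_j$ are independent and uniform. The largest coordinate of a uniform point in the simplex has mean $H_f/f$. With the symmetry among the inactive states, this gives

$$\mathbb E[\Phi\,|\,\mathbf x,a]=|a\rangle\langle a|,\qquad\mathbb E[\Phi\,|\,\mathbf x]=\rho,\tag{C1}$$

where $|a\rangle$ is the active eigenvector of $V^{\rm iso}$.

By Eq. (C1), the first term of $\mathcal A_\alpha$ contributes the diagonal part of $N_\alpha$ to $\mathbb E[\mathcal A_\alpha\Phi\,|\,\mathbf x]$. For the second term, $\mathbb E[F/\rho_a\,|\,\mathbf x]$ is $f$ times the uniform average of $F$ over the sphere. For $j\ne k$, the uniform average of $c_j^*c_kc_lc_m^*$ is $\delta_{jl}\delta_{km}/[f(f+1)]$. The second term therefore contributes exactly the off-diagonal part, and

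$$\mathbb E[\mathcal A_\alpha\Phi\,|\,\mathbf x]=N_\alpha.\tag{C2}$$

**Convergence.** The density of $z$ is proportional to $e^{-\beta H_0}|\mu|\rho_a$. For bounded operators, $|\mu|$, $\|G_\alpha\|$, and $\|G'_\alpha\|$ are bounded by a constant times $\exp(-\beta\overline{V_{\min}})$. This bound is integrable against $e^{-\beta H_0}$, by convexity of the exponential and the assumption on $V_{\min}$.

Thus $\mathcal A_\alpha$ and $d_B$ are integrable, while $\tilde a$ and $\operatorname{tr}(B_\alpha\Phi)$ are bounded. By D1, each term of Eq. (15) is integrable at every time.

**D2.** Equations (C2), (13), and (12) give

$$C_{AB}(0)=\Big\langle\frac1n\sum_\alpha\operatorname{tr}(B_\alpha N_\alpha)+\tilde a\,d_B\Big\rangle=\Big\langle\frac{\partial_\xi\partial_\zeta\mu}{\mu}\Big\rangle=\frac{\partial_\xi\partial_\zeta Q_n}{Q_n}.$$

This is the $n$-bead value of $Q^{-1}\partial_\xi\partial_\zeta\operatorname{Tr}e^{-\beta\hat H+\xi\hat A+\zeta\hat B}$ at $\xi=\zeta=0$, which equals $\tilde c_{AB}(0)$.

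For a scalar operator $A=g(x)I$, we have $d_A=0$, $\tilde a=\bar g$, and $G'_\alpha=\bar gG_\alpha$. Hence $N_\alpha=\bar g\rho$ and $\mathcal A_\alpha=\bar g$.

Taking $g=1$ gives $C_{IB}(t)=\langle\operatorname{tr}(\bar B\Phi)+d_B\rangle$. This is constant by D1, and equals $\partial_\zeta\ln Q_n$ by Eqs. (C1) and (12). For $B=I$, we have $d_B=0$ and $\operatorname{tr}\Phi=1$. Then $C_{AI}(t)=\langle\operatorname{tr}N_\alpha\rangle=\partial_\xi\ln Q_n$.

**D3.** By P3, $V^{\rm iso}=V_{\rm e}+\bar v$. No hops occur, and $\Phi(t)=e^{-iV_{\rm e}t/\hbar}\Phi(0)e^{iV_{\rm e}t/\hbar}$.

Under the perturbation $\xi A$, we have $G_\alpha=e^{-\beta\bar v}e^{-\beta V_{\rm e}+\xi A}$ for every $n$. It follows that $R_\alpha=\rho$, $d_B=0$, and $N_\alpha=\int_0^1\rho^{1-u}A\rho^u\,du$. Equation (C2) gives

$$C_{AB}(t)=\int_0^1du\,\operatorname{tr}\!\left[\rho^{1-u}A\rho^u\,e^{iV_{\rm e}t/\hbar}Be^{-iV_{\rm e}t/\hbar}\right],$$

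which is Eq. (11).

**D4.** Here $V^{\rm iso}=\operatorname{diag}(\bar V_i)$, and the diabatic basis is a fixed eigenbasis. Every $|c_i|$ is constant, so the nuclei follow RPMD on the initial diabat $a$.

Moreover $R_\alpha=\rho$ and $N_\alpha=\operatorname{diag}(\rho_i\bar A_{ii})$, so $\mathcal A_\alpha=\bar A_{aa}$ and $d_B=0$. The diagonal of $\Phi$ is constant, and the nuclear trajectory depends on $\psi$ only through $a$. By Eq. (C1), $C_{AB}(t)=\langle\bar A_{aa}(0)\bar B_{aa}(t)\rangle$, which is the stated sum.

**D5.** For this scalar operator, $C_{AA}(t)=\langle\bar g(0)\bar g(t)\rangle$. By D1,

$$C_{AA}(t)=C_{AA}(0)-\tfrac12\left\langle[\bar g(t)-\bar g(0)]^2\right\rangle.$$

Positions are continuous at hops, and a measure-preserving flow acts continuously on $L^2$. Hence $[\bar g(t)-\bar g(0)]/t\to\dot{\bar g}(0)$ in mean square. Averaging over the Maxwell momenta gives

$$C_{AA}(t)=C_{AA}(0)-\frac{t^2}{2\beta m}\left\langle\overline{|\nabla g|^2}\right\rangle+o(t^2).$$

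The exact second derivative is $\tilde c_{AA}''(0)=-(\beta\hbar^2)^{-1}\langle[\hat A,[\hat H,\hat A]]\rangle_{\rm th}=-\langle|\nabla g|^2\rangle_{\rm th}/\beta m$, where $\langle\cdot\rangle_{\rm th}$ is the quantum thermal average. The two agree by D2.
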